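\documentclass{amsart}

\usepackage{amssymb,latexsym}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\D{\mathbb D}
\def\K{\mathcal K}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{Hinkkanen's problem for two derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All pairs of meromorphic functions $f$, $g$ in the plane are found for which $f$, $f'$, $f''$ have the same zeros and poles as $g$, $g'$, $g''$ respectively, counting multiplicities. No growth condition is imposed. It follows that, unless $f$ is an exponential, these zeros and poles leave at most two possibilities for $f$, up to a constant factor.
\end{abstract}
\maketitle

\section{Introduction}

The zeros and poles of a meromorphic function determine it only up to a factor $e^h$ with $h$ entire, and it is natural to ask how much of this freedom remains when the zeros of some derivatives are prescribed as well. Two non-constant meromorphic functions $f$ and $g$ in the plane will be said to satisfy $(H_k)$ if there exist entire functions $h_j$ with
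$$
f^{(j)} = e^{h_j} g^{(j)} \quad \hbox{for} \quad j = 0, \ldots , k.
$$
This holds for every $k$ if $f/g$ is constant, and also for the pairs
\begin{equation}
\label{classical}
\left( Ae^{\alpha z}, \, Be^{\alpha_1 z} \right), \quad
\left( \frac{A}{1-e^h}, \, \frac{B}{1-e^{-h}} \right), \quad
\left( A(1+t), \, B(1+1/t) \right),
\end{equation}
in which $A, B, \alpha, \alpha_1$ are constants, $h$ is entire and $t = e^{\alpha z + \alpha_1}$. Hinkkanen asked in 1984 \cite[Problem 2.65]{BBH} (see also \cite{HL}) whether there is some $k \geq 2$ for which $(H_k)$ has no other solutions. He stated that $k=2$ is enough for entire functions of finite order, but showed by the example
\begin{equation}
\label{hinkex}
f(z) = (e^{2z}-1)\exp(-ie^z), \quad g(z) = (1-e^{-2z}) \exp(ie^{-z})
\end{equation}
that it is not enough in general. K\"ohler \cite{Ko} proved that $k=6$ suffices, and Frank, Hua and Vaillancourt reduced this to $k=4$.

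\begin{thm}[\cite{FHV}]\label{thmFHV}
If $f$ and $g$ satisfy $(H_4)$ and $f/g$ is non-constant, then $(f,g)$ is one of the pairs (\ref{classical}).
\end{thm}

The functions $\exp(e^z)$ and $\exp(e^{-z})$ show that $4$ cannot be replaced by $3$. There remains the problem of finding the solutions of $(H_2)$ and $(H_3)$, and here the known results require extra hypotheses. K\"ohler \cite{Ko} showed that the conclusion of Theorem \ref{thmFHV} follows from $(H_2)$ when $f$ and $g$ have finite order, and Yang \cite{Yang} treated functions of hyper-order less than $1$ under weaker sharing conditions. Tohge \cite{To} studied $k=2$ and $k=3$ under the assumption that $\log (f/g)$ has order less than $2$. Hellerstein, Shen and Williamson \cite{HSW} found all $f$, not constant multiples of real functions, for which $f$, $f'$ and $f''$ have only real zeros and poles; such $f$ satisfy $(H_2)$ with $g(z) = \overline{f(\bar z)}$. The main result of the present paper solves $(H_2)$ without any restriction on growth or on the location of zeros.

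\begin{thm}\label{thm1}
Let $f$ and $g$ be non-constant meromorphic functions in the plane such that $f/g$ is non-constant. Then $f$ and $g$ satisfy $(H_2)$ if and only if one of the following holds, where $h$ is a non-constant entire function and $A, B, \alpha, \alpha_1, \lambda, \mu$ are constants with $AB\alpha\lambda \neq 0$:\\
(i) $f(z) = Ae^{\alpha z}$ and $g(z) = Be^{\alpha_1 z}$;\\
(ii) $f = A/(1-e^h)$ and $g = B/(1-e^{-h})$;\\
(iii) $f$ and $g$ are given by
\begin{equation}
\label{family}
\frac{f'}{f} = \frac{\lambda (e^h - 1)}{P}, \quad \frac{g'}{g} = \frac{1-e^{-h}}{P}, \quad P(z) = (1-\lambda) z + \mu \not\equiv 0,
\end{equation}
and $e^h$ takes the value $1$ or $1/\lambda$ at the zero of $P$, if there is one;\\
(iv) $f = A\Phi(t)$ and $g = B \Phi(1/t)$, where $t = e^{\alpha z + \alpha_1}$ and $\Phi(t)$ is one of
\begin{equation}
\label{sporadic}
\Phi_1 = 1+t, \quad \Phi_2 = e^t, \quad \Phi_3 = (1+t^2)e^t, \quad \Phi_4 = \frac{e^{2t}}{(1+t)^2} .
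\end{equation}
\end{thm}

The point of the theorem is that the list is complete, and no novelty is claimed for individual examples. In particular $\Phi_3$ gives (\ref{hinkex}), while $\Phi_2$, $\Phi_4$ and instances of (\ref{family}) with $\lambda = 1$ and $h$ linear occur in \cite{HSW}. Theorem \ref{thm1} has the following two consequences.

\begin{thm}\label{thm2}
Let $f/g$ be non-constant. Then $f$ and $g$ satisfy $(H_3)$ if and only if $(f,g)$ is one of the pairs (\ref{classical}) or
$$
f(z) = A\exp\left(e^{\alpha z + \alpha_1}\right), \quad g(z) = B\exp\left(e^{-\alpha z - \alpha_1}\right), \quad AB\alpha \neq 0 .
$$
\end{thm}

\begin{thm}\label{thm3}
Let $f$ be meromorphic in the plane, with $f'/f$ non-constant. Then, up to a constant factor, there is at most one $g$ such that $(H_2)$ holds and $f/g$ is non-constant.
\end{thm}

Theorem \ref{thm3} fails for $(H_1)$, which is satisfied by $\exp \int u$ and $\exp \int u e^v$ for arbitrary entire $u \not\equiv 0$ and $v$. Theorem \ref{thmFHV} is not used below, and follows from Theorem \ref{thm2} and Lemma \ref{lemex}.

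The proof of Theorem \ref{thm1} starts from a first order linear differential equation for $g/g'$, with coefficients formed from two zero-free entire functions $E$ and $F$. This equation is studied on a sequence of discs supplied by the Wiman-Valiron theory, both by rescaling and by passing to subharmonic limits. The outcome is that $E$ is a constant multiple of a power of $F$, after which the equation can be integrated. The two limiting processes are in the spirit of \cite{Zalc} and \cite{ES} respectively.

\section{Preliminaries}

Write $D(w, L) = \{ z \in \C : |z-w| < L \}$ and $\D = D(0,1)$. The notation and basic results of Nevanlinna theory are as in \cite{GO,Hay2}. By the second fundamental theorem, a non-constant zero-free entire function has infinitely many simple $1$-points. The first lemma is the central result of the Wiman-Valiron theory; for a polynomial it is obvious, since $N$ is then the degree.

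\begin{lem}[\cite{Hay5}]\label{lemWV}
Let $\gamma$ be a non-constant entire function, with maximum modulus $M = M(r, \gamma)$ and central index $N = N(r)$, and let $|z_r| = r$ and $|\gamma(z_r)| = M$. Then, as $r \to \infty$ outside a set of finite logarithmic measure, $N \leq (\log M)^2$ and
\begin{equation}
\label{WV}
\frac{\gamma(z_r e^{\tau/N})}{\gamma(z_r)} \to e^\tau \quad \hbox{locally uniformly for $\tau \in \C$.}
\end{equation}
\end{lem}

Next, let $L = L_n \to + \infty$ and let $\phi = \phi_n$ be a sequence of analytic functions on $\D$. Call $\phi$ \emph{moderate} if $\log^+|\phi| = o(L)$ locally uniformly on $\D$. By the sub-mean value property, this holds if $\int_\D \log^+ |\phi| = o(L)$, the integral being with respect to area. Call $\phi$ \emph{negligible}, written $\phi \approx 0$, if for each compact subset of $\D$ there exists $\delta > 0$ such that $|\phi| \leq e^{-\delta L}$ there for all large $n$. The negligible sequences form an ideal in the ring of moderate sequences. Part (b) of the next lemma is a local form of Borel's theorem on sums of exponentials.

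\begin{lem}\label{lemneg}
(a) If $\phi$ is moderate and has at least $\delta L$ zeros in $|\zeta| \leq 1/2$, for some fixed $\delta > 0$, then $\phi \approx 0$ along a subsequence.\\
(b) If $\phi^1, \ldots, \phi^J$ are moderate, $\lambda_1, \ldots, \lambda_J$ are distinct real numbers, and
$$
\phi^1(\zeta) e^{\lambda_1 L \zeta} + \ldots + \phi^J(\zeta) e^{\lambda_J L \zeta} \approx 0,
$$
then along a subsequence every $\phi^j$ is negligible.
\end{lem}
\begin{proof}
Let $\phi$ be moderate. By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Hor}, a subsequence of $L^{-1} \log |\phi|$ either tends to $-\infty$ locally uniformly, or converges in $L^1_{\rm loc}$ and almost everywhere to a subharmonic function $u \leq 0$. If $u \not\equiv 0$ then $u < 0$ by the maximum principle, and Hartogs' lemma, which is part of the same theorem, gives $\phi \approx 0$. Thus along a subsequence either $\phi \approx 0$ or $u \equiv 0$. In the latter case the Riesz measures tend to $0$, so that $\phi$ has $o(L)$ zeros in $|\zeta| \leq 1/2$. This proves (a).

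To prove (b), apply this alternative to each $\phi^j$. Suppose that $u \equiv 0$ for some $j$, and among these $j$ take the one for which $\lambda_j$ is greatest. Then at almost every $\zeta$ with $|\zeta| < 1/2$ and $\re \zeta$ sufficiently small and positive, the $j$th term is exponentially larger than all the other terms and than the sum itself. This is impossible.
\end{proof}

\section{A model equation and the examples}\label{model}

\begin{lem}\label{lemmodel}
Let $\nu > 0$, $\nu \neq 1$ and $A, B \in \C$, and let $Y \not\equiv 0$ be an entire solution of
\begin{equation}
\label{mod1}
(e^\xi - 1) Y'(\xi) + \nu Y(\xi) = A e^\xi - B e^{\nu \xi} .
\end{equation}
Then $\nu$ is an integer and $B = (-1)^{\nu-1}A \neq 0$. If, in addition, $e^\xi$ is a root of unity for every zero $\xi$ of $Y$, then either $\nu = 2$ and $Y = Ae^\xi$, or $\nu = 3$ and $Y = Ae^\xi(1-e^\xi)/2$.
\end{lem}
\begin{proof}
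Denote the left-hand side of (\ref{mod1}) by $\Lambda Y$. The operator $\Lambda$ commutes with translation by $2\pi i$. It is injective on entire functions, because $\Lambda (\xi^j + \ldots) = (j+\nu)\xi^j + \ldots$ near $0$. Hence $Y$ has period $2\pi i$ whenever $\Lambda Y$ does. Moreover, with $t = e^\xi$,
\begin{equation}
\label{mod2}
\Lambda \sum_{k \in \Z} y_k t^k = \sum_{k \in \Z} \left( (k-1) y_{k-1} + (\nu - k) y_k \right) t^k .
\end{equation}

Suppose that $\nu \notin \Z$ and put $\omega = e^{2\pi i \nu}$. Then $Y_1(\xi) = (Y(\xi + 2\pi i) - \omega Y(\xi))/(1-\omega)$ satisfies $\Lambda Y_1 = At$, and so is given by a Laurent series $\sum y_k t^k$ which converges for all $t \neq 0$. By (\ref{mod2}),
\begin{equation}
\label{mod3}
(\nu - 1) y_1 = A, \quad (k - \nu) y_k = (k-1) y_{k-1}
\end{equation}
for $k \geq 2$. If $A \neq 0$ then $y_k/y_{k-1} \to 1$ as $k \to +\infty$, contradicting convergence. Thus $A = 0$. The function $-e^{\nu\xi} Y(-\xi)$ solves (\ref{mod1}) with $A$ and $B$ interchanged, so that $B = 0$ also, which forces $Y \equiv 0$.

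Hence $\nu \geq 2$ is an integer and $Y = \sum y_k t^k$. Now (\ref{mod3}) holds for $2 \leq k \leq \nu-1$, and $(\nu-1) y_{\nu-1} = -B$. These relations show that $y_1 t + \ldots + y_{\nu-1}t^{\nu-1}$ solves (\ref{mod1}), and so equals $Y$. They also give
$$
Y = \frac{At}{\nu - 1} \sum_{k=0}^{\nu-2} \binom{\nu-2}{k}^{-1} (-t)^k , \quad B = (-1)^{\nu-1} A \neq 0 .
$$
If $\nu \geq 4$ then the non-zero roots of this polynomial in $t$ have sum $1/(\nu-2)$. This is not an algebraic integer, and so they are not all roots of unity.
\end{proof}

For an integer $m \geq 2$ and $\lambda \in \C \setminus \{0\}$ set
\begin{equation}
\label{Theta}
\Theta(t) = (1 - 1/t)^{m-1}(1 - \lambda t^{m-1}), \quad \Omega = \{ 1 \} \cup \{ t \in \C : \lambda t^m = 1 \} .
\end{equation}

\begin{lem}\label{lemG}
Let $G$ be entire, with $G'(\xi) = \Theta(e^\xi)$, and assume that $e^\xi \in \Omega$ for every zero $\xi$ of $G$. Then $(m, \lambda, G)$ is one of
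\begin{equation}
\label{Glist}
(2, \, -1, \, 2\cosh \xi - 2), \quad (2, \, -1, \, 2 \cosh \xi), \quad (3, \, 1, \, -2(\cosh \xi - 1)^2).
\end{equation}
\end{lem}
\begin{proof}
Write $G(\xi) = \kappa \xi + \Pi(e^\xi)$, where $\kappa = 1 - (-1)^{m-1}\lambda$ is the constant term of $\Theta$, and $\Pi$ is a Laurent polynomial with extreme exponents $\pm(m-1)$. If $\kappa \neq 0$ then each value of $e^\xi$ accounts for at most one zero of $G$, and Hadamard's theorem makes $G$ a polynomial multiple of some $e^{\alpha \xi}$. This is impossible, since $G$ grows exponentially in both directions along $\R$. Hence $\kappa = 0$ and $\lambda = (-1)^{m-1}$.

If $t \in \Omega \setminus \{1\}$ then $\Theta(t) = (1-1/t)^m \neq 0$. So if $\Pi(1) \neq 0$ then the $2m-2$ zeros of $\Pi$ are distinct roots of $\lambda t^m = 1$, which gives $m=2$ and $\Pi(t) = t + 1/t$. If $\Pi(1) = 0$ then this zero has multiplicity at least $m$. In this case $Y = (1-e^{-\xi})^{-m} G$ is entire and solves (\ref{mod1}) with $\nu = m$, $A = 1$ and $B = \lambda$, and Lemma \ref{lemmodel} gives the other two triples in (\ref{Glist}).
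\end{proof}

\begin{lem}\label{lemex}
All the pairs in Theorem \ref{thm1} satisfy $(H_2)$. Those arising from $\Phi_2$ satisfy $(H_3)$ but not $(H_4)$, and those arising from $\Phi_3$ and $\Phi_4$ do not satisfy $(H_3)$.
\end{lem}
\begin{proof}
The assertion is clear for (i) and $\Phi_1$, and in case (ii) it follows from $f/A + g/B = 1$. In case (iii) the two logarithmic derivatives have the same residue, $0$ or $1$, at any zero of $P$. Thus $f$ and $g$ are entire with the same zeros, and
$$
\frac{f'}{f} = \lambda e^h \, \frac{g'}{g}, \quad
\frac{f''}{f} = \lambda \, \frac{(e^h-1)(\lambda e^h - 1) + Ph'e^h}{P^2} = \lambda e^{2h} \, \frac{g''}{g} .
$$
In case (iv) let $\vartheta = t \, d/dt$. Then $(H_k)$ holds if and only if, for $0 \leq j \leq k$, the zeros and poles of $\vartheta^j \Phi$ in $\C \setminus \{0\}$ are invariant under $t \mapsto 1/t$, counting multiplicities. This is true for $j=0$, and for $j = 1, 2, \ldots$ successive differentiation gives
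\begin{align*}
t^{-1} e^{-t} \vartheta^j \Phi_2 &: \quad 1, \quad 1+t, \quad 1+3t+t^2, \quad 1+7t+6t^2+t^3; \\
t^{-1} e^{-t} \vartheta^j \Phi_3 &: \quad (1+t)^2, \quad 1+5t+5t^2+t^3, \quad 1+11t+20t^2+9t^3+t^4; \\
\frac{(1+t)^{j+2}}{2t^2e^{2t}} \vartheta^j \Phi_4 &: \quad 1, \quad 2+t+2t^2, \quad 4+3t+13t^2+6t^3+4t^4 .
\end{align*}
In each row only the last polynomial lacks the required symmetry.
\end{proof}

\section{Proof of Theorem \ref{thm1}: first steps}\label{first}

Let $f$ and $g$ satisfy $(H_2)$, with $f/g$ non-constant. Then $g'' \not\equiv 0$, since otherwise $f$ and $g$ are linear with the same zero. Define entire functions $\beta, \gamma, E, F, a, b, c$ and a meromorphic function $y$ by
\begin{gather*}
\frac{f'}{f} = E \, \frac{g'}{g}, \quad \frac{f''}{f'} = F \, \frac{g''}{g'}, \quad E = e^\beta, \quad F = e^\gamma, \\
a = \frac{f'}{f} - \frac{g'}{g} \not\equiv 0, \quad b = \beta', \quad c = \gamma', \quad y = \frac{g}{g'} .
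\end{gather*}
Since $f'/g' = Ef/g$ and $g''/g' = (1-y')/y$, these satisfy
\begin{equation}
\label{ay}
ay = E - 1, \quad a + b = \frac{f''}{f'} - \frac{g''}{g'} = (F-1) \frac{1-y'}{y} ,
\end{equation}
and eliminating $a$ gives the basic equation
\begin{equation}
\label{ode}
(F-1) y' + by = F - E .
\end{equation}
Substituting $y = (E-1)/a$ into (\ref{ode}) yields
\begin{equation}
\label{ric}
a(E-F) + b(EF-1) = \frac{a'}{a} (E-1)(F-1) ,
\end{equation}
while differentiating (\ref{ode}) yields
\begin{equation}
\label{ode2}
(F-1) y'' + (cF + b) y' + b'y = cF - bE .
\end{equation}
Multiply (\ref{ode2}) by $F-1$ and (\ref{ode}) by $b - cF$, add, and divide by $y$. The result is
\begin{equation}
\label{aid}
(c-b) F a = (F-1)^2 \frac{y''}{y} + 2b(F-1) \frac{y'}{y} + b'(F-1) + b^2 - bcF .
\end{equation}

Local computations of the following kind are familiar in this subject (see, for example, \cite[\S 3]{La}).

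\begin{lem}\label{lemlocal}
The following hold at each point where $bc \neq 0$.\\
(a) If $y$ has a pole of multiplicity $m$, then $b = mc$.\\
(b) If $y = 0$, then $E = 1$ and $y' = 1/d$ for some integer $d \neq 0$. Moreover, either $F \neq 1$ and $d=1$, or $F = 1$, $|d| \geq 2$ and $b/c = (d-1)/(d+1)$.\\
(c) Assume that $y \neq \infty$ and $b/c \notin [1/3, 3]$. Then $F = 1$ implies $a = -b$, and $E = 1$ implies $a(a-b) = 0$.
\end{lem}
\begin{proof}
At a pole of $y$, (\ref{ode}) forces $F=1$, and comparing leading terms gives (a). A zero of $y$ is a zero or pole of $g$, so that $y' = 1/d$, and $E = 1$ by (\ref{ay}). If $F \neq 1$ there, then (\ref{ode}) gives $d=1$. If $F = 1$, then (\ref{ode2}) gives $(d+1)b = (d-1)c$. This proves (b).

Under the assumptions of (c), only the first alternative in (b) can occur. So if $F = 1$ then $y \neq 0$, and $by = 1-E = -ay$. If $E = 1$ and $a \neq 0$, then $y=0$ and $y' = 1$, and differentiating $ay = E-1$ gives $a=b$.
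\end{proof}

\begin{lem}\label{lemeasy}
Either $(f,g)$ is one of the pairs in Theorem \ref{thm1}, or $bc(b-c) \not\equiv 0$ and
\begin{equation}
\label{growth}
T(r, E) + T(r, a) = O(T(r, F))
\end{equation}
as $r \to \infty$ outside a set of finite measure.
\end{lem}
\begin{proof}
If $F \equiv 1$ then $f = C_1 g + C_2$ with non-zero constants $C_j$, and writing $f/g = C_1 e^{-h}$ gives (ii). Assume from now on that $F \not\equiv 1$.

If $b \equiv 0$ then $E$ is a constant other than $1$, and $y$ has no zeros, by (\ref{ay}). Since $y' = (F-E)/(F-1)$ cannot have simple poles, $F$ is constant. Hence so are $y'$ and $y$, and (i) holds.

If $b \equiv c \not\equiv 0$ then $E = \lambda F$ for a constant $\lambda$, and (\ref{ode}) becomes $((1-1/F)y)' = 1-\lambda$. This gives (\ref{family}) with $h = \gamma$. The condition at the zero of $P$ holds because
\begin{equation}
\label{afamily}
a = \frac{(\lambda F - 1)(F-1)}{FP}
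\end{equation}
is entire.

Now let $b(b-c) \not\equiv 0$, and denote by $S(r)$ terms which are $o(T(r,E) + T(r,F) + T(r,a))$ outside a set of finite measure. The lemma of the logarithmic derivative and (\ref{aid}) give $T(r,a) = O(T(r,F)) + S(r)$. Write (\ref{ric}) in the form
\begin{equation}
\label{Eform}
E \left( a + bF - \frac{a'}{a}(F-1) \right) = aF + b - \frac{a'}{a}(F-1) .
\end{equation}
If the coefficient of $E$ does not vanish identically then $T(r,E) = O(T(r,F)) + S(r)$. In this case (\ref{growth}) follows, and $c \not\equiv 0$ because $E$ is non-constant.

Otherwise the right-hand side of (\ref{Eform}) also vanishes identically. Subtraction gives $a = b$, and then $b^2(F+1) = b'(F-1)$. Comparing multiplicities shows that $F$ has no simple $1$-points. Thus $F$ and $(1/b)'$ are constant, and so is the entire function $b$. Integrating $g'/g = b/(E-1)$ and $f'/f = bE/(E-1)$ now gives (iv), with $\Phi = \Phi_1$ and $t = -E$.
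\end{proof}

It may therefore be assumed for the rest of the proof that $bc(b-c) \not\equiv 0$ and that (\ref{growth}) holds. The main step is the following.

\begin{lem}\label{lemkey}
There exists an integer $m \geq 2$ such that $b \equiv mc$.
\end{lem}

This will be proved by contradiction. Assume, throughout \S\ref{discs} and \S\ref{keyproof}, that $b - mc \not\equiv 0$ for every positive integer $m$.

\section{A sequence of discs}\label{discs}

Let $r \to \infty$ through a sequence on which (\ref{growth}) and the conclusions of Lemma \ref{lemWV} hold. The index of the sequence will be suppressed, and subsequences will be taken freely. Put $\ell = \log M$, so that $\log r = O(\ell)$ and $N \leq \ell^2$, and let $\rho_j = r e^{-j/8N}$. Denote by $\K$ the field generated over $\C$ by $z$, $b$, $c$ and their derivatives.

By (\ref{growth}) and (\ref{ay}), each of $T(r,E)$, $T(r,a)$ and $T(r,y)$ is $O(M)$. The Poisson-Schwarz formula gives $\beta = O(NM)$ for $|z| \leq \rho_1$. By Cauchy's estimates, each derivative of $\beta$ or $\gamma$ is then at most $M^{O(1)}$ in modulus for $|z| \leq \rho_2$, and $b = O(N^2M/r)$ there. It follows that
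\begin{equation}
\label{prox}
m(\rho, \phi) = O(\ell) \quad (1 \leq \rho \leq \rho_2) \quad \hbox{for each} \quad \phi \in \K \cup \left\{ \frac{a'}{a}, \frac{y'}{y}, \frac{y''}{y} \right\} .
\end{equation}
For $\phi \in \K$ this comes from the first fundamental theorem. For the other three functions it comes from the lemma of the logarithmic derivative in the form \cite[Chapter 3]{GO}
$$
m(\rho, y^{(j)}/y) = O\left( \log^+ T(r, y) + \log r + \log^+ \frac1{r - \rho} \right) .
$$

Choose $\tau_r$ with $\re \tau_r = -1$, $|\im \tau_r| \leq \pi$ and $\gamma(z_r) e^{\tau_r} = iM/e$. Applying (\ref{WV}) for $|\tau - \tau_r| \leq 1/2$ gives a univalent branch $z = \psi(w)$ of the inverse of $\gamma$ on the disc $\Delta = D(iM/e, M/10)$. On $\psi(\Delta)$,
\begin{equation}
\label{csize}
re^{-3/2} \leq |z| \leq \rho_4, \quad |c| \asymp \frac{NM}{r}, \quad \frac{b}{c} = O(N) .
\end{equation}

A sequence of discs $D(w_0, L) \subseteq \Delta$ will be called \emph{admissible} if $w_0 \in 2\pi i \Z$ and $L \geq M \ell^{-C}$ for some constant $C$. Given such a sequence, a function of $z$ is regarded as a sequence of functions of $\zeta \in \D$ by means of
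$$
z = \psi(w_0 + L\zeta), \quad \hbox{so that} \quad F = e^{L\zeta} \quad \hbox{and} \quad \frac{d}{dz} = \frac{c}{L} \frac{d}{d\zeta} .
$$
For functions of $z$, a prime will continue to mean $d/dz$. By (\ref{csize}), $|dz/d\zeta| \geq r \ell^{-O(1)}$. Hence integrating (\ref{prox}) with respect to $\rho \, d\rho$ gives, for each $\phi$ as in (\ref{prox}),
\begin{equation}
\label{area}
\int_\D \log^+ |\phi| \leq \ell^{O(1)} = o(L) .
\end{equation}
In particular, any such $\phi$ which has no poles on the discs is moderate. Applying (\ref{area}) to $1/\phi$ shows that
\begin{equation}
\label{exact}
\phi \in \K \quad \hbox{and} \quad \phi \approx 0 \quad \hbox{imply} \quad \phi \equiv 0 \quad \hbox{on $\C$.}
\end{equation}
Also $F \notin \K$, because $e^{L\zeta}$ violates (\ref{area}). Finally, since $c$ is moderate, $d/dz$ preserves both moderate and negligible sequences.

\begin{lem}\label{lemdisc}
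There is an admissible sequence of discs on which:\\
(a) $y$ has no poles;\\
(b) $b$, $c$, $b-c$ and $b-3c$ have no zeros, and nor has $b+c$ unless $b + c \equiv 0$;\\
(c) each of $b$, $c$ and $b-c$ is uniformly $1+o(1)$ times its value at the centre.
\end{lem}
\begin{proof}
By Lemma \ref{lemlocal}(a) and (\ref{csize}), each pole of $y$ in $\psi(\Delta)$ is a zero of $b-mc$ for some positive integer $m = O(N)$. The modulus of the first non-zero Taylor coefficient of $b - mc$ at $0$ has a positive lower bound independent of $m$. So Jensen's formula shows that each of these functions has $O(N\ell)$ zeros in $|z| \leq \rho_4$, uniformly in $m$, and the same bound applies to the functions in (b). Thus there are only $O(\ell^5)$ points of $\Delta$ to be avoided, and (a) and (b) can be achieved with $L = M\ell^{-6}$.

If $\phi$ is $b$, $c$ or $b-c$, then $\log|\phi|$ is now harmonic on $\D$. By (\ref{area}), applied to $\phi$ and $1/\phi$, its gradient is at most $\ell^{O(1)}$ for $|\zeta| \leq 1/2$. Dividing $L$ by a sufficiently large fixed power of $\ell$ gives (c).
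\end{proof}

These properties persist when the discs are replaced by admissible subdiscs, a process which will be called shrinking.

\begin{lem}\label{lemcases}
After shrinking, $y$ has neither zeros nor poles on the discs, and one of the following holds:\\
(A) $\log|E| \geq 3L$ throughout $\D$, or $\log|E| \leq -3L$ throughout $\D$;\\
(B) $\log|E| = \nu L \re \zeta + o(L)$ uniformly on $\D$, where $\nu \leq 0$ or $\nu = 2$.
\end{lem}
\begin{proof}
Note that (A) by itself excludes zeros of $y$, since these are $1$-points of $E$. Let $\nu_r$ and $\beta_r$ be the values of $b/c$ and $\beta$ at $\zeta = 0$, and assume that $\nu_r \to \nu \in \C \cup \{\infty\}$. Lemma \ref{lemdisc}(c) gives
\begin{equation}
\label{betalin}
\beta = \beta_r + L \nu_r (\zeta + o(1)) \quad \hbox{uniformly on $\D$.}
\end{equation}
Furthermore, (\ref{aid}) and (\ref{area}) give
\begin{equation}
\label{abound}
\log^+|a| \leq L + \eta \quad \hbox{on $\D$, where} \quad \eta \geq 0 \quad \hbox{and} \quad \int_\D \eta = o(L) .
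\end{equation}

Suppose first that $\nu = \infty$. If $|\re \beta_r| \geq L|\nu_r|/4$ then (A) holds after shrinking to $|\zeta| < 1/8$. If not, then by (\ref{betalin}) and Rouch\'e's theorem $E$ has at least $\delta L |\nu_r|$ distinct $1$-points in $|\zeta| < 1/2$, for a fixed $\delta > 0$. By Lemma \ref{lemlocal}(c), the function $\phi = a(a-b)$ vanishes at all of them, and equals $2b^2$ at $\zeta = 0$. But $b$ and $1/b$ are moderate, and $\log^+ |\phi| = O(L)$ for $|\zeta| \leq 3/4$ by (\ref{abound}). So Jensen's formula allows only $O(L)$ such zeros, a contradiction.

Now let $\nu$ be finite. Then it may be assumed that $L^{-1} \log|E|$ tends uniformly to $u_0 + \re(\nu\zeta)$, where $u_0 \in [-\infty, \infty]$. If this limit is non-zero at some point of $\D \cap i\R$, then shrinking to a small disc near that point gives (A). There remains the case where $\nu$ is real and $\log|E| = \nu L \re\zeta + o(L)$.

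\medskip
\emph{Case 1: $\nu \leq 0$.} Let $\varepsilon > 0$. For $|\re \zeta| \geq \varepsilon$,
$$
|E - F| \sim \max\{ |E|, |F| \} \geq e^{-o(L)} (1+|E|)(1+|F|) ,
$$
and so (\ref{ric}) gives $\log^+|a| \leq \log^+|a'/a| + o(L)$ there. Using (\ref{abound}) on the rest of $\D$, together with (\ref{area}), and letting $\varepsilon \to 0$ shows that $a$ is moderate. By Lemma \ref{lemlocal}(c), $a+b$ vanishes whenever $L\zeta \in 2\pi i \Z$. Hence $a + b \approx 0$ by Lemma \ref{lemneg}(a), and $a/b \to -1$ for $|\zeta| \leq 1/2$. A second application of Lemma \ref{lemlocal}(c) shows that $E \neq 1$, and therefore $y \neq 0$, on this disc. Shrinking to it gives (B).

\medskip
\emph{Case 2: $\nu > 0$.} Take any sequence of points $w_1 \in 2\pi i\Z$ with $|w_1 - w_0| \leq L/2$, and introduce a variable $\xi$ by $z = \psi(w_1 + \xi)$, for $|\xi| < L/2$. Let $c_1$ be the value of $c$ at $\xi = 0$, and set
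$$
Y_r(\xi) = \kappa_r c_1 y, \quad R_r(\xi) = \kappa_r \left( 1 - \frac{E}{F} \right), \quad \hbox{so that} \quad
R_r'(\xi) = - \kappa_r \, \frac{E}{F} \cdot \frac{b-c}{c} \neq 0 .
$$
Here $\kappa_r > 0$ is chosen so that $\max \{ |Y_r(1)|, |R_r(1)|, |R_r'(1)| \} = 1$, and it may be assumed that $Y_r(1)$, $R_r(1)$ and $R_r'(1)$ converge. Lemma \ref{lemdisc}(c) gives $R_r'(\xi)/R_r'(1) \to e^{(\nu-1)(\xi-1)}$, so that $R_r$ converges locally uniformly on $\C$ to an entire function $R$. Equation (\ref{ode}) becomes
$$
(e^\xi - 1) Y_r'(\xi) + \frac{b}{c} \, Y_r(\xi) = \frac{c_1}{c} \, e^\xi R_r(\xi) .
$$
Since the coefficients and the initial values converge, $Y_r$ converges locally uniformly on $\C \setminus 2\pi i \Z$. Because $Y_r$ has no poles, the maximum principle extends this convergence to $\C$. The limit $Y$ is entire and satisfies
$$
(e^\xi - 1) Y' + \nu Y = e^\xi R .
$$
Moreover $Y \not\equiv 0$, since otherwise $R \equiv 0$ as well, contrary to the choice of $\kappa_r$.

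If $\nu = 1$ then $R'$ is constant and $((1-e^{-\xi})Y)' = R$. Thus $(1-e^{-\xi})Y$ is a polynomial which vanishes on $2\pi i \Z$, and this is impossible. Hence $\nu \neq 1$, and there are constants $A$ and $B$ with
$$
\kappa_r \frac{E}{F} = - \frac{c}{b-c} \, R_r'(\xi) \to B e^{(\nu-1)\xi}, \quad \kappa_r = R_r(\xi) + \kappa_r \frac{E}{F} \to A .
$$
So $Y$ solves (\ref{mod1}), and Lemma \ref{lemmodel} shows that $\nu$ is an integer, that $A \neq 0$ and that $E \to (-1)^{\nu-1} e^{\nu\xi}$. By Hurwitz' theorem each zero $\xi$ of $Y$ is a limit of zeros of $y$, at which $E = 1$, and so $e^\xi$ is a root of unity. The second part of Lemma \ref{lemmodel} now applies.

If $\nu = 3$ then $Y(0) = 0$ and $Y'(0) = -A/2$, so that $y$ has a zero at which $y' = -1/2 + o(1)$. At this point Lemma \ref{lemlocal}(b) gives $d = -2$ and $b = 3c$, contradicting Lemma \ref{lemdisc}(b). Therefore $\nu = 2$, $Y = Ae^\xi$ and $E/F^2 \to -1$.

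This argument applies to every subsequence and every choice of the points $w_1$. It follows that, on the rectangle $|\re\zeta| \leq 1/L$, $|\im\zeta| \leq 1/2$, the function $y$ has no zeros for large $r$, and $E/F^2 \to -1$ uniformly. In particular $|E| > 1$ on the right side of the rectangle and $|E| < 1$ on the left side. But $\log|E|$ increases with $\re\zeta$, its derivative being $L \re(b/c)$. So $E \neq 1$, and hence $y \neq 0$, on the rest of $|\zeta| < 1/2$. Shrinking to this disc gives (B).
\end{proof}

\section{Proof of Lemma \ref{lemkey}}\label{keyproof}

On the discs given by Lemma \ref{lemcases}, the function $s = y'/y$ has no poles, and so is moderate by (\ref{area}). The same is then true of $\tilde s = s - b$ and of
$$
p = s' + s^2, \quad q = p + (c-b)s, \quad \tilde p = \tilde s' + \tilde s^2, \quad \tilde q = \tilde p + (b-c) \tilde s .
$$
Equation (\ref{ode}) reads $y(Fs - \tilde s) = F - E$. Differentiate this, and subtract in turn $c$ and $b$ times the original equation, to obtain
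$$
y(pF - \tilde q) = (c-b)E, \quad y(qF - \tilde p) = (c-b)F .
$$
Hence
\begin{equation}
\label{four}
E(qF - \tilde p) = F(pF - \tilde q) .
\end{equation}
Two elementary facts will be used: a meromorphic solution of $v' + v^2 = 0$ is either $0$ or $1/(z-z_0)$; and $b' \not\equiv b^2$, because $b$ is entire and $b \not\equiv 0$.

\medskip
\emph{Suppose that (A) holds.} If $\log|E| \geq 3L$ then (\ref{four}) gives $qF - \tilde p \approx 0$, and so $q \approx 0$ and $\tilde p \approx 0$ by Lemma \ref{lemneg}(b). Thus
$$
q - \tilde p = b' - b^2 + (b+c)s \approx 0 .
$$
Here $b + c \not\equiv 0$, by (\ref{exact}), and so $\tilde s \approx v = -(b'+bc)/(b+c)$. It follows that $v' + v^2 \approx \tilde p \approx 0$, and (\ref{exact}) gives $v' + v^2 \equiv 0$. Since $b' = -bc - (b+c)v$, this leads to
$$
(b+v)' = -(b+v)(c+v) .
$$
Hence either $v \equiv 0$ and $bF$ is constant, or $v = 1/(z-z_0)$ and $(z-z_0)(b+v)F$ is constant. The constant is non-zero in both cases, and so $F \in \K$, a contradiction.

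If $\log|E| \leq -3L$ then (\ref{four}) gives $p \approx 0$ and $\tilde q \approx 0$ instead. The same argument applies, with $(s, \tilde s, b, c, F)$ replaced by $(\tilde s, s, -b, -c, 1/F)$.

\medskip
\emph{Suppose that (B) holds with $\nu \leq 0$.} Whenever (B) holds, $E = \chi e^{\nu L\zeta}$ with $\chi$ and $1/\chi$ moderate, and (\ref{four}) becomes
\begin{equation}
\label{fourB}
\chi q \, e^{(\nu+1)L\zeta} - \chi \tilde p \, e^{\nu L\zeta} - p \, e^{2L\zeta} + \tilde q \, e^{L\zeta} = 0 .
\end{equation}
For $\nu \leq 0$ each of the exponents $\nu$ and $2$ occurs only once, and so $p \approx 0$ and $\tilde p \approx 0$ by Lemma \ref{lemneg}(b). Since $p - \tilde p = b' + 2bs - b^2$, it follows that $s \approx v = b/2 - b'/2b$, and (\ref{exact}) again gives $v' + v^2 \equiv 0$. But $v \not\equiv 0$, and any poles of $v$ have negative residues. This is a contradiction.

\medskip
\emph{Suppose finally that (B) holds with $\nu = 2$.} This time (\ref{fourB}) gives $q \approx 0$ and $\tilde q \approx 0$. Since $q - \tilde q = b' + 2cs - bc$,
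$$
s \approx v = \frac{bc - b'}{2c}, \quad \tilde s \approx \tilde v = v - b = - \frac{bc + b'}{2c} ,
$$
and (\ref{exact}) gives the identities
\begin{equation}
\label{tworic}
v' + v^2 = (b-c) v, \quad \tilde v' + \tilde v^2 = (c-b) \tilde v
\end{equation}
on $\C$. Neither $v$ nor $\tilde v$ vanishes identically, since otherwise $b/F$ or $bF$ is constant and $F \in \K$.

By (\ref{tworic}), all poles of $v$ are simple with residue $1$. So $v = V'/V$ and $\tilde v = U'/U$, where $V$ and $U = V/E$ are entire, and (\ref{tworic}) states that $V'' = (b-c)V'$ and $U'' = (c-b)U'$. Hence $U'V'$ is a non-zero constant, which may be taken to be $1$. With $Q = Ve^{-\beta/2} = Ue^{\beta/2}$, there is then an entire function $h$ such that
$$
Q' + \frac{bQ}{2} = V'e^{-\beta/2} = e^h, \quad Q' - \frac{bQ}{2} = U'e^{\beta/2} = e^{-h} .
$$
Here $h' = b/2 - c$, which does not vanish identically, by assumption. Moreover,
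$$
Q' = \cosh h, \quad Q = \frac{2\sinh h}{b}, \quad b = \frac{2}{h'} \cdot \frac{Q''}{Q} .
$$
The second of these gives $T(\rho, Q) \leq 2T(\rho, e^h) + T(\rho, b) + O(1)$. The third and the lemma of the logarithmic derivative then give $T(\rho, b) = o(T(\rho, e^h))$ as $\rho \to \infty$ outside a set of finite measure. The same estimate follows for $c = b/2 - h'$, and hence for $v$ and $\tilde v$. Since $e^{2h} = v/\tilde v$, this is impossible, and Lemma \ref{lemkey} is proved. \qed

\section{Completion of the proof of Theorem \ref{thm1}}

By Lemma \ref{lemkey}, $E = \lambda F^m$ for an integer $m \geq 2$ and a constant $\lambda \neq 0$. With the notation (\ref{Theta}), equation (\ref{ode}) can be written as
\begin{equation}
\label{Zdef}
Z' = \Theta(F), \quad \hbox{where} \quad Z = (1 - 1/F)^m y .
\end{equation}
Thus $Z$ is entire. Since zeros of $y$ are $1$-points of $E$, every zero of $Z$ has $F \in \Omega$.

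\begin{lem}\label{lemlinear}
The function $c$ is constant.
\end{lem}
\begin{proof}
Assume not, and let $r \to \infty$ through a sequence as in Lemma \ref{lemWV}, so that $N \geq 2$. It may be assumed that $\gamma(z_r)/M \to \omega$, where $|\omega| = 1$.

The first step is to show that, along a subsequence, $Z$ has a zero $z_r^* = z_r e^{\tau/N}$ with $\tau$ bounded. If this is false, then the functions
$$
u_r(\tau) = M^{-1} \log |Z(z_r e^{\tau/N})|
$$
are harmonic on discs which exhaust the plane. Integrating (\ref{Zdef}) from $0$ to $z_r$, and then along a segment in the $\tau$-plane using (\ref{WV}), shows that they are locally uniformly bounded above. On the other hand, (\ref{WV}) and (\ref{Zdef}) give
$$
M^{-1} \log \left| \frac{dZ}{d\tau} \right| \to (m-1) |\re(\omega e^\tau)|
$$
wherever the right-hand side is non-zero. By Harnack's theorem and Cauchy's estimate on arbitrarily small circles, a subsequence of the $u_r$ converges to a harmonic function $u$ on $\C$ with $u(\tau) \geq |\re(\omega e^\tau)|$. This is a contradiction, because a non-negative harmonic function on $\C$ is constant.

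Since $F(z_r^*)$ lies in the finite set $\Omega$, it may be assumed that $\gamma(z_r^*) = w_r + \xi_0$, with $w_r \in 2\pi i \Z$ and $\xi_0$ fixed. By (\ref{WV}), the equation $\gamma(z) = w_r + \xi$ has an analytic solution $z = \psi_r(\xi)$ with $\psi_r(\xi_0) = z_r^*$ on a disc $|\xi| < \delta M$, and a bounded change in $\xi$ corresponds to a change $O(1/M)$ in $\tau$. Differentiating (\ref{WV}) with respect to $\tau$ gives
$$
zc = N \gamma(z_r) (e^\tau + o(1)), \quad z^2 c' = N^2 \gamma(z_r) \left( (1 - 1/N) e^\tau + o(1) \right) .
$$
Since $N \geq 2$, it follows that $\psi_r' = 1/c$ and $\psi_r'' = -c'/c^3$ are non-zero at $\xi_0$ and satisfy
\begin{equation}
\label{psiest}
\frac{\psi_r'(\xi)}{\psi_r'(\xi_0)} \to 1, \quad \frac{\psi_r''(\xi)}{\psi_r''(\xi_0)} \to 1 \quad \hbox{locally uniformly on $\C$.}
\end{equation}

By (\ref{Zdef}) and (\ref{psiest}), the functions $G_r(\xi) = Z(\psi_r(\xi))/\psi_r'(\xi_0)$ converge locally uniformly to the entire function $G$ given by $G(\xi_0) = 0$ and $G'(\xi) = \Theta(e^\xi)$. All zeros of $G_r$ lie in the fixed discrete set where $e^\xi \in \Omega$. So Hurwitz' theorem shows that each zero of $G$ lies in this set, and is itself a zero of $G_r$ for large $r$. Thus $G$ is as in (\ref{Glist}). In particular, $G$ is real on the imaginary axis and has infinitely many zeros there. Let $\xi_1$ and $\xi_2$ be two consecutive ones. For large $r$, integration by parts and (\ref{psiest}) give
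\begin{align*}
0 &= Z(\psi_r(\xi_2)) - Z(\psi_r(\xi_1)) = \int_{\xi_1}^{\xi_2} G' \psi_r' \, d\xi \\
&= - \int_{\xi_1}^{\xi_2} G \psi_r'' \, d\xi = - \psi_r''(\xi_0) \left( \int_{\xi_1}^{\xi_2} G \, d\xi + o(1) \right) .
\end{align*}
This is impossible, since $G$ has constant sign between $\xi_1$ and $\xi_2$.
\end{proof}

Hence $\gamma$ is linear, and Lemma \ref{lemG} applies directly to the function $G$ defined by $G(\gamma(z)) = cZ(z)$. By (\ref{Zdef}),
$$
\frac{g'}{g} = \frac{c(1-1/F)^m}{G(\gamma)}, \quad \frac{f'}{f} = \lambda F^m \, \frac{g'}{g} .
$$
On writing $t = -F$, these become $f'/f = c \, W(t)$ and $g'/g = -c \, W(1/t)$, where for the three triples in (\ref{Glist}) the function $W(t)$ is respectively
$$
t, \quad \frac{t(1+t)^2}{1+t^2}, \quad \frac{2t^2}{1+t} .
$$
These are the functions $t\Phi'(t)/\Phi(t)$ for $\Phi = \Phi_2, \Phi_3, \Phi_4$, and so (iv) holds. The converse assertion of Theorem \ref{thm1} is contained in Lemma \ref{lemex}. \qed

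\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm2}]
In view of Theorem \ref{thm1} and Lemma \ref{lemex}, it is only necessary to show that a pair of type (iii) cannot satisfy $(H_3)$. Suppose that it does. Then $F = e^h$ is non-constant, and Theorem \ref{thm1} applies to $(f', g')$. Let $a_1$ and $E_1$ be the functions which play the roles of $a$ and $E$ for this new pair. By (\ref{ay}) and (\ref{afamily}),
\begin{equation}
\label{a1}
E_1 = F, \quad a_1 = \frac{(\lambda F - 1)(F-1)}{FP} + h' ,
\end{equation}
so that $T(r, a_1) \sim 2T(r, E_1)$ outside a set of finite measure.

The pair $(f',g')$ is not of type (i), because $E_1$ is non-constant. Type (ii) would give $a_1 = -E_1'/E_1$, which grows too slowly. So would type (iv): for $\Phi_1$ the function $a_1$ is constant, while in the other three cases $a_1$ is a linear combination of $1$, $t$ and $1/t$, and $E_1$ is $\pm t^2$ or $\pm t^3$. Finally, for type (iii), formula (\ref{afamily}) applied to the new pair shows that $a_1$ vanishes at all but at most one of the $1$-points of $E_1$. This contradicts (\ref{a1}), since $F$ has infinitely many simple $1$-points.
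\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The type of the pair, and the choice of $\Phi$ in (iv), can be read off from $f$. Indeed, $f$ has simple poles only in case (ii), has poles which are all double for $\Phi_4$, and is entire otherwise. For $\Phi_1$ and $\Phi_3$ it has infinitely many zeros, and $f'$ is zero-free only for the first of these. For $\Phi_2$ and in case (iii) it has at most one zero, and again $f'$ is zero-free only for the first of these.

It remains to check that $f$ determines $g'/g$ within each type. In case (ii), Picard's theorem shows that $A$ is the only non-zero value omitted by $f$, and so $e^h$ is determined. In case (iii), suppose that $f'/f = u(e^h - 1) = u_1(e^{h_1} - 1)$, with $u$ and $u_1$ rational. Then $e^h - (u-u_1)/u$ has finitely many zeros, and Nevanlinna's theorem on three small functions \cite[Theorem 2.5]{Hay2} forces $u = u_1$. Thus $e^h$ and $u = \lambda/P$ are determined, and so are $\lambda$ and $P$, because $(1/u)' = 1/\lambda - 1$. In case (iv) the function $t$ is determined by $f$. This is obvious for $\Phi_1$, and for the others it follows from $m(r, f'/f - j\alpha t) = O(1)$, where $j = 1$ for $\Phi_2$ and $\Phi_3$, and $j = 2$ for $\Phi_4$.
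\end{proof}

\begin{thebibliography}{99}

\bibitem{BBH} K.F. Barth, D.A. Brannan and W.K. Hayman, Research problems in complex analysis, \emph{Bull. London Math. Soc.} 16 (1984), 490--517.

\bibitem{ES} A. Eremenko and M. Sodin, The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory, \emph{St. Petersburg Math. J.} 3 (1992), 109--136.

\bibitem{FHV} G. Frank, X. Hua and R. Vaillancourt, Meromorphic functions sharing the same zeros and poles, \emph{Canad. J. Math.} 56 (2004), 1190--1227; announced in \emph{C. R. Acad. Sci. Paris, Ser. I} 338 (2004), 763--768.

\bibitem{GO} A.A. Goldberg and I.V. Ostrovskii, \emph{Value distribution of meromorphic functions}, Transl. Math. Monogr. 236, Amer. Math. Soc., Providence, 2008.

\bibitem{Hay2} W.K. Hayman, \emph{Meromorphic functions}, Clarendon Press, Oxford, 1964.

\bibitem{Hay5} W.K. Hayman, The local growth of power series: a survey of the Wiman-Valiron method, \emph{Canad. Math. Bull.} 17 (1974), 317--358.

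\bibitem{HL} W.K. Hayman and E.F. Lingham, \emph{Research problems in function theory (new edition)}, arXiv:1809.07200.

\bibitem{HSW} S. Hellerstein, L.-C. Shen and J. Williamson, Reality of the zeros of an entire function and its derivatives, \emph{Trans. Amer. Math. Soc.} 275 (1983), 319--331.

\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, Berlin, 1983.

\bibitem{Ko} L. K\"ohler, Meromorphic functions sharing zeros and poles and also some of their derivatives sharing zeros, \emph{Complex Variables} 11 (1989), 39--48.

\bibitem{La} J.K. Langley, Zeros of derivatives of strictly non-real meromorphic functions, arXiv:1801.00927.

\bibitem{To} K. Tohge, On a problem of Hinkkanen about Hadamard products, \emph{Kodai Math. J.} 13 (1990), 101--120.

\bibitem{Yang} L.-Z. Yang, Meromorphic functions and also their first two derivatives have the same zeros, \emph{Ann. Acad. Sci. Fenn. Math.} 30 (2005), 205--218.

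\bibitem{Zalc} L. Zalcman, Normal families: new perspectives, \emph{Bull. Amer. Math. Soc.} 35 (1998), 215--230.

\end{thebibliography}

\end{document}
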